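# A First Order Mott Transition in the SU(N) Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled $SU(N)$ Hubbard model on $\mathbb Z^d$, $d\ge2$, with nearest neighbor hopping $t$ and flux $\pi$ per plaquette, has a first order Mott transition for every sufficiently large even $N$. The transition occurs at each temperature $T$ between $Ct$ and $\sqrt N\,t/C$, at a repulsion $U_c\approx\kappa_cNt^2/T$. There, two equilibrium states with the same symmetries coexist, and the charge fluctuation, the kinetic energy and the entropy jump. The transition is absent above a temperature of order $\sqrt N\,t$. With or without flux, we also compute the large $N$ pressure and show, for $d\ge3$, that $U_c$ separates an incompressible phase from a compressible one. The proof uses reflection positivity for the signed distribution of hopping events and a rearrangement inequality for quantum rotors.

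*Keywords:* Mott transition – Hubbard model – Coulomb interaction – Equilibrium states – Reflection positivity – Quantum rotors

## 1. Introduction

Mott proposed in 1949 that the Coulomb repulsion alone can turn a metal into an insulator [2]. In doped $\mathrm V_2\mathrm O_3$ this happens across a line of first order transitions which ends at a critical point. No symmetry changes across this line, and the insulator lies on its high temperature side [3]. The accepted explanation comes from the Hubbard model, treated by the Gutzwiller approximation [4] or by dynamical mean-field theory [5]. For $N$ fermion species, the latter predicts that metallic and insulating solutions coexist for repulsions ranging from order $\sqrt N$ to order $N$ [6].

Much less is known rigorously. The half-filled chain has no transition at positive repulsion [8]. Convergent expansions treat weak coupling [9], or transitions already present in the atomic limit [10]. There are results on bosonic analogues [11, 12], and on the solvability of approximate dynamical mean-field equations [13]. Reflection positivity gives symmetry breaking in fermion models with pair hopping [14] or with many species [15].

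Bru and de Siqueira Pedra [1] proved that a one-site repulsion drives a first order transition from a superconductor to a Mott insulator. In their model the kinetic energy is omitted and the pairing interaction is of mean-field type. They leave the effect of the kinetic energy as an open question. Mott's mechanism is precisely the competition between kinetic energy and repulsion. We know of no earlier proof that this competition produces a first order Mott transition in a Hubbard model in finite dimension.

We give such a proof for the Hamiltonian
$$
H=-\sum_bK_b+\frac U2\sum_xq_x^2-\mu\sum_xq_x ,\tag{1.1}
$$
where $b=\{x,x'\}$ runs over the nearest neighbor bonds of $\mathbb Z^d$ and
$$
K_b:=t\,s_b\sum_{\alpha=1}^N(a^*_{x,\alpha}a_{x',\alpha}+a^*_{x',\alpha}a_{x,\alpha}),\qquad q_x:=\sum_{\alpha=1}^Na^*_{x,\alpha}a_{x,\alpha}-\frac N2 .
$$
Here $d\ge2$, $t>0$ and $U\ge0$. The number $N$ is even, so the charge $q_x$ is an integer. Half-filling corresponds to $\mu=0$. We consider two choices of signs: *zero flux*, $s_b=1$, and *flux $\pi$*, $s_{\{x,x+e_i\}}=(-1)^{x_1+\dots+x_{i-1}}$. The second one minimizes the free energy at half-filling [16].

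Let $p=p(\beta,t,U,\mu)$ be the infinite volume pressure at inverse temperature $\beta=1/T$. *Equilibrium states* are the $(2\mathbb Z)^d$-invariant minimizers of the free energy density. For such a state $\omega$, we denote by $\mathrm K(\omega)$, $\mathrm D(\omega)$ and $\rho(\omega)$ the expectations per site of $\sum K_b$, $\sum q_x^2$ and $\sum q_x$, and by $\mathrm s(\omega)$ the entropy density. At half-filling, the charge fluctuation $\mathrm D$ is an affine function of the double occupancy. The variational principle [22] gives
$$
p(\beta,t',U',\mu')-p(\beta,t,U,\mu)\ \ge\ \Big(\frac{t'}t-1\Big)\mathrm K(\omega)-\frac{U'-U}2\,\mathrm D(\omega)+(\mu'-\mu)\rho(\omega).\tag{1.2}
$$
Moreover, each one-sided derivative $t\,\partial_t^\pm p$ equals $\mathrm K(\omega)$ for some equilibrium state.

Our results are as follows.

- For both fluxes and $t\ll T\ll\sqrt N\,t$, the pressure is asymptotically given by a variational problem on $\mathbb R_0^+$ whose maximizer jumps (Theorem 2.1).
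- For flux $\pi$, there is a first order transition at every large *finite* even $N$ (Theorem 3.1). This is the main result.
- The insulator has a charge gap, and a larger entropy than the metal. For $d\ge3$ the metal is compressible (Theorems 3.1 and 3.3).
- The transition does not extend beyond temperatures of order $\sqrt N\,t$ (Theorem 3.4).

The description of the charge by a rotor is taken from the physics literature [7, 17], as is the use of bond variables at large $N$ [18]. The reflection is Lieb's [16]. Deriving a first order transition from chessboard estimates [19] is the strategy of Kotecký and Shlosman [20]; see [21] for quantum spins. Two further ingredients are needed here. First, we distinguish the phases by the number of hopping events on each bond, and run the Peierls argument with weights that are not positive. Second, the metal is a strongly coupled rotor system which we cannot solve. We show by a rearrangement argument that an interface with the insulator nevertheless costs free energy.

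Section 2 gives the pressure and Section 3 the phase diagram. Section 4 discusses the scope of the results. The proofs are in Section 5, except for the properties of the variational problem, which are established in Section 6. Section 7 is an appendix stating the results we quote.

## 2. Grand-canonical pressure and rotor problem

Set
$$
\varepsilon:=\beta t,\qquad B:=\beta U,\qquad \kappa:=\frac{UT}{Nt^2},\qquad z_N:=\frac{2^N}{\sqrt N},
$$
so that $B=\kappa N\varepsilon^2$. The *scaling limit* is $\varepsilon\to0$ and $B\to\infty$, at arbitrary relative speed. The symbol $o(\cdot)$ refers to this limit and is uniform for $\kappa$ in compact subsets of $(0,\infty)$. The thermodynamic limit is always taken first. Constants $C$ depend only on $d$.

On a finite graph $\Lambda$, consider the rotor Hamiltonian
$$
R_\Lambda:=\sum_x\Big(\frac12q_x^2-\nu q_x\Big)-\sum_{b=\{x,x'\}}y_b\cos(\theta_x-\theta_{x'}),\qquad q_x=-i\partial_{\theta_x},\tag{2.1}
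$$
acting on $L^2((\mathbb R/2\pi\mathbb Z)^\Lambda)$. For $y_b\equiv y\ge0$, let $-g(y,\nu)$ be its ground state energy per bond on $\mathbb Z^d$, and put $g(y):=g(y,0)$. The function $g$ is convex, and $0\le g(y)\le y$.

The rotors arise as follows. If every species has hopping amplitude $\chi$ on a bond, the entropy drops by about $4N\chi^2$. The charges then move across this bond like rotors with coupling $y=2Nt\chi/U$. In units of $U$, the gain in energy is $g(y)$ and the cost in entropy is $\kappa y^2$.

**Theorem 2.1 (Grand-canonical pressure).** *For both fluxes and $\mu=0$,*
$$
p=\beta^{-1}\ln z_N+U\big(P(\kappa)+o(1)\big),\qquad P(\kappa):=d\,\max_{y\ge0}\{g(y)-\kappa y^2\}.\tag{2.2}
$$

Define $\kappa_c:=\sup_{y>0}g(y)/y^2$. In Section 6 we show that $\kappa_c>0.366\,d$, and that this supremum is attained on a compact set $\mathcal Y\subset(0,\infty)$. Let $y_-:=\min\mathcal Y$.

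For $\kappa>\kappa_c$, the only maximizer in (2.2) is $y=0$. For $\kappa<\kappa_c$, comparing a maximizer $y$ with $y_-$ gives $(\kappa_c-\kappa)(y^2-y_-^2)\ge0$, so $y\ge y_-$. The maximizer therefore jumps at $\kappa_c$.

## 3. Phase diagram

### 3.1 Existence of a first order Mott transition

Theorem 2.1 is compatible with a steep but smooth crossover at finite $N$. The next theorem excludes this for flux $\pi$.

**Theorem 3.1 (First order Mott transition).** *Let $d\ge2$ and $\mu=0$, with flux $\pi$. There is $c>0$ such that, for every $\eta\in(0,c)$, the following holds for some $\varepsilon_0>0$. If $N$ is even and*
$$
\varepsilon_0^{-1}\,t\ \le\ T\ \le\ \varepsilon_0\sqrt N\,t ,
$$
*then there is $U_c$ with $|U_cT/(Nt^2)-\kappa_c|\le\eta$ such that:*

*(i) At $U=U_c$ there are two equilibrium states $\omega^{\mathrm I}$ and $\omega^{\mathrm M}$ with*
$$
\mathrm D(\omega^{\mathrm I})\le\eta,\qquad \mathrm K(\omega^{\mathrm I})\le\eta U_c,\qquad\mathrm D(\omega^{\mathrm M})\ge c,\qquad \mathrm K(\omega^{\mathrm M})\ge cU_c,
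$$
*and $\mathrm s(\omega^{\mathrm I})-\mathrm s(\omega^{\mathrm M})\ge c\beta U_c$.*

*(ii) Both states are invariant under $U(N)$, particle–hole conjugation and the lattice symmetries (combined with the gauge transformations that restore the signs).*

*(iii) Every equilibrium state satisfies $\mathrm D\le\eta$ if $U>U_c$, and $\mathrm D\ge c$ if $U<U_c$.*

**Remark 3.2.** The one-particle spectral weight of $\omega^{\mathrm I}$ is concentrated in two Hubbard bands at $\pm U/2$. Indeed, for $a=a_{x,\alpha}$ one has $[a,q_x^2]=a(2q_x-1)=(2q_x+1)a$, while the hopping contributes at most $2dt$ to $\|[a,H]\|$. Hence the normalized spectral function $A$ satisfies
$$
\int(|E|-U/2)^2A(\mathrm dE)\le2\big(U\sqrt{\mathrm D}+2dt\big)^2,\qquad t/U=\varepsilon/B .
$$

### 3.2 Charge gap and doping

As in [1], we recognize a Mott insulator by a plateau of the density as a function of $\mu$.

**Theorem 3.3 (Incompressible and compressible phases).** *Take either flux and $\mu=\nu U$ with $\nu$ fixed. Consider arbitrary equilibrium states $\omega$ in the scaling limit, with $\kappa\to\kappa_0\in(0,\infty)$.*

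*(i) If $\kappa_0>\kappa_c$ and $2|\nu|<1-\kappa_c/\kappa_0$, then $|\rho(\omega)|\le\mathrm D(\omega)\to0$.*

*(ii) If $d\ge3$, $\kappa_0\le\kappa_c$ and $\nu\ne0$, then $\liminf\rho(\omega)/\nu\ge c'$, where $c'>0$ is a numerical constant.*

### 3.3 End of the transition line

**Theorem 3.4 (No transition at high temperature).** *There is $c''>0$, depending only on $d$, with the following property. For both fluxes, $\mu=0$, all even $N$ and all $U\ge0$, the pressure is analytic in $t$ for $\sqrt N\,|t|<c''T$.*

In this region $\mathrm K$ takes the same value in all equilibrium states. The scale $\sqrt N\,t$ in Theorem 3.1 is therefore optimal.

## 4. Concluding remarks

**1.** The transition has the qualitative features recalled in the introduction. The two states have the same symmetries, there is a latent heat, and the line does not continue to high temperatures. Since $U_c\approx\kappa_cNt^2/T$, heating the metal produces the insulator. The reason is the entropy of the local moments.

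**2.** The theorem requires large $N$, and we give no numerical threshold. It says nothing about $N=2$, where magnetic order is expected to hide the transition on these lattices. Its temperatures are small compared with $U$ but large compared with $t$, so the metal is not a degenerate Fermi liquid. We use the word "metal" in the sense of Theorem 3.3 (ii), which we have proved only for $d\ge3$. We make no claim about the conductivity.

**3.** For zero flux, Theorem 2.1 and (1.2) show that the same jump takes place within an interval of $U$ of relative width $o(1)$. Whether it is a true discontinuity at finite $N$ remains open.

## 5. Mathematical foundations of the thermodynamic results

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, where $L\ge8$ is a power of two, and let $\mathcal E$ be its set of bonds. We take the flux $\pi$ signs and reverse them on the bonds $\{x,x+e_i\}$ with $x_i=L-1$. Their product is then $-1$ around every plaquette and around every straight loop winding the torus. These products determine the signs up to a gauge transformation. The reversal does not affect the infinite volume pressure.

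Assign to the bond $\{x,x+e_i\}$ the *class* $(i,x_i\bmod2)\in\mathcal J:=\{1,\dots,d\}\times\{0,1\}$. Each site meets exactly one bond of each class. Reflections in planes that bisect bonds preserve the classes.

For $\mathbf y\in[0,\infty)^{\mathcal J}$, let $-G(\mathbf y)$ be the infinite volume ground state energy *per site* of (2.1), with $\nu=0$ and coupling $y_j$ on the bonds of class $j$. Put
$$
F_\kappa(\mathbf y):=G(\mathbf y)-\frac\kappa2\sum_jy_j^2\ \le\ \frac12\sum_j(y_j-\kappa y_j^2).\tag{5.1}
$$
Lemma 6.1 below shows that $\max F_\kappa=P(\kappa)$. It also shows that every zero $\mathbf y\neq0$ of $F_{\kappa_c}$ has $y_j\ge y_-$ for all $j$.

### 5.1 Reflection positivity for the numbers of hops

For $r\in\mathbb C^{\mathcal E}$, expand the entire function
$$
Z(r):=\mathrm{Trace}\,\exp\Big(\beta\sum_br_bK_b-\frac B2\sum_xq_x^2\Big)=\sum_{k\in\mathbb N_0^{\mathcal E}}w(k)\prod_br_b^{k_b}.
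$$
The integer $k_b$ counts the hops across $b$ in the Dyson series. The weights $w(k)$ are real and invariant under the symmetries of the torus, but they need not be positive. For polynomially bounded $f$, write
$$
[f]:=\sum_kw(k)f(k),\qquad\langle f\rangle:=[f]/[1].
$$

Let $\vartheta$ be the reflection in a pair of opposite planes bisecting bonds. It splits $\mathcal E$ into left, crossing and right bonds, and it fixes each crossing bond.

**Lemma 5.1 (Reflection positivity).** *On real functions of the $k_b$ with $b$ left or crossing, the form $(f,f')\mapsto[f\cdot\vartheta f']$ is symmetric and positive semidefinite.*

*Proof.* We use the transformation of [16]. Keep the signs on left bonds, put $s_b=1$ on crossing bonds, and put $s_{\vartheta b}=-s_b$ for left $b$. Since $4$ divides $L$, the products around plaquettes and winding loops are still $-1$. This change is therefore a gauge transformation.

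Let $c_{x,\alpha}$ be the real annihilation matrices on the Fock space of the left half, and let $\Pi$ be its parity operator. For left $x$, represent the anticommutation relations by
$$
a_{x,\alpha}=c_{x,\alpha}\otimes1,\qquad a_{\vartheta x,\alpha}=\Pi\otimes c^*_{x,\alpha}\Pi .
$$
Then $q_{\vartheta x}=-1\otimes q_x$, and $a^*_{\vartheta x,\alpha}a_{\vartheta x',\alpha}=-1\otimes c^*_{x',\alpha}c_{x,\alpha}$ for $x\ne x'$. The exponent in $Z(r)$ becomes
$$
X(r_{\rm left})\otimes1+1\otimes X(\vartheta r_{\rm right})+\varepsilon\sum_{b=\{x,\vartheta x\}}r_b\sum_\alpha\big(c^*_{x,\alpha}\Pi\otimes c^*_{x,\alpha}\Pi+\Pi c_{x,\alpha}\otimes\Pi c_{x,\alpha}\big),
$$
where $X$ is one affine function with real matrix coefficients.

Expand in the last sum. Each term of the Dyson series is a positive multiple of a monomial in the crossing $r_b$, times $\phi(r_{\rm left})\phi(\vartheta r_{\rm right})$. Here $\phi$ is an entire function with real Taylor coefficients. For fixed crossing values of $k$, the weight $w$ is thus a positive semidefinite kernel in $(k_{\rm left},\vartheta k_{\rm right})$. $\square$

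Every bond is crossing for some reflection. So the law of a single $k_b$ under $\langle\cdot\rangle$ is a probability measure.

Let $k^x\in\mathbb N_0^{\mathcal J}$ list the values of $k$ on the bonds at $x$, indexed by class. For a real function $f$ on $\mathbb N_0^{\mathcal J}$, set $\|f\|:=[\prod_xf(k^x)]^{1/|\Lambda|}$. Applying the Cauchy–Schwarz inequality of Lemma 5.1 $\log_2L$ times in each direction gives the chessboard estimate [19]
$$
\Big|\Big[\prod_xf_x(k^x)\Big]\Big|\le\prod_x\|f_x\|.\tag{5.2}
$$
Positivity of $w$ is not used. Expanding products and applying (5.2) shows that $\|\cdot\|$ is countably subadditive. In particular,
$$
\|f\|\le\sum_{\mathbf k\in\mathbb N_0^{\mathcal J}}|f(\mathbf k)|\,\|\delta_{\mathbf k}\|.\tag{5.3}
$$
Note that $\|\delta_{\mathbf k}\|^{|\Lambda|}$ is a single weight $w(k)$, the one with $k_b=k_j$ on every bond of class $j$. Finally, the Peierls–Bogoliubov inequality on the subspace where all $q_x=0$ gives
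$$
\|1\|\ge\binom N{N/2}\ge\frac{z_N}2 .\tag{5.4}
$$

### 5.2 Asymptotics of the pressure: proof of Theorem 2.1

Let $\theta_x(s)$, $0\le s\le B$, be independent standard Brownian motions, started uniformly in $[0,2\pi)$. For $b=\{x,x'\}$ put
$$
\varphi_x:=\theta_x(B)-\theta_x(0),\qquad m_b:=\frac1B\int_0^Be^{i(\theta_x(s)-\theta_{x'}(s))}\,\mathrm ds .
$$

**Lemma 5.2 (Bound on the fermion determinant).** *There is $\varepsilon_1>0$, depending only on $d$, such that the following holds on any subgraph of the torus and for any signs. One has $Z(r)=\mathbb E\,\mathcal D(\theta,r)$ with $\mathcal D$ entire in $r$. If $\bar\varepsilon:=\varepsilon\max_b|r_b|\le\varepsilon_1$, then*
$$
|\mathcal D|\le2^{N|\Lambda|}\exp\Big(-\frac N4\sum_x\sin^2\frac{\varphi_x}2+\frac{N\varepsilon^2}4\sum_b|r_b|^2|m_b|^2+CN\bar\varepsilon^3|\Lambda|\Big).\tag{5.5}
$$

*Proof.* Insert $e^{-(s'-s)q_x^2/2}=\mathbb E\,e^{i(\theta_x(s')-\theta_x(s))q_x}$ into the Dyson series. For fixed $\theta$, the species are independent and free. Hence
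$$
\mathcal D=\det\big(e^{-i\varphi/2}+e^{i\varphi/2}V\big)^N .
$$
Here $\varphi$ is viewed as a diagonal matrix, and $V$ is the time-ordered exponential over $[0,B]$ of the nearest neighbor matrix
$$
h_{xx'}(s)=B^{-1}\varepsilon\, r_bs_b\,e^{-i(\theta_x(s)-\theta_{x'}(s))}.
$$
Since $h$ is traceless, $\det V=1$.

We measure matrices by their largest absolute row or column sum. This is an algebra norm, and the following estimates are uniform in the volume. With $A:=\int h$, we have $A=O(\bar\varepsilon)$ and $\Omega:=\log V=A+O(\bar\varepsilon^2)$. Multiplying on the right by $e^{-\Omega/2}$ gives
$$
|\mathcal D|=2^{N|\Lambda|}|\det M|^N,\qquad M:=\cos\tfrac\varphi2\,\cosh\tfrac\Omega2+i\sin\tfrac\varphi2\,\sinh\tfrac\Omega2 .
$$
Write $\sigma=|\sin(\varphi_x/2)|$. Because $A_{xx}=0$,
$$
M_{xx}=\cos\tfrac{\varphi_x}2\,\big(1+\tfrac18(A^2)_{xx}\big)+O(\bar\varepsilon^3+\sigma\bar\varepsilon^2).
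$$
The rest of row $x$ has Euclidean norm $O(\bar\varepsilon^2+\sigma\bar\varepsilon)$. For small $\varepsilon_1$, the squared norm of this row is therefore at most
$$
1-\tfrac12\sigma^2+\tfrac14|(A^2)_{xx}|+C\bar\varepsilon^3 .
$$
Moreover, $|(A^2)_{xx}|\le\varepsilon^2\sum_{b\ni x}|r_b|^2|m_b|^2$. Hadamard's inequality and $1+u\le e^u$ now give (5.5). $\square$

To a number $k$ of hops we associate the coupling $y(k):=\sqrt{k/(2\kappa B)}$. We use the same notation componentwise.

**Lemma 5.3 (Weights of periodic configurations).** *For every nonempty closed set $S\subset[0,\infty)^{\mathcal J}$,*
$$
\limsup_{L\to\infty}\sum_{\mathbf k:\ y(\mathbf k)\in S}(1+|\mathbf k|)^2\,\|\delta_{\mathbf k}\|\ \le\ z_N\exp\Big(B\max_SF_\kappa+o(B)\Big).
$$

*Proof.* Fix $k\in\mathbb N_0^{\mathcal E}$ and let $y_b=y(k_b)$. We apply Cauchy's estimate to $\mathcal D(\theta,\cdot)$ with radii that depend on $\theta$:
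$$
r_b^2:=\min\{e,\ 2\kappa y_b/|m_b|\}.
$$
If $k_b=0$, we set $r_b=0$ and read $k_b\ln r_b$ as zero. Since $N\varepsilon^2=B/\kappa$, we have
$$
\tfrac14N\varepsilon^2r_b^2|m_b|^2\le\tfrac12By_b|m_b|,\qquad-k_b\ln r_b\le\tfrac12By_b|m_b|-\kappa By_b^2 .
$$
The second inequality is immediate if $r_b^2=e$, and follows from $\ln u\le u-1$ otherwise. As $N\varepsilon^3=o(B)$, Lemma 5.2 yields
$$
|w(k)|\le\big(2^Ne^{o(B)}\big)^{|\Lambda|}\,e^{-\kappa B\sum y_b^2}\ \mathbb E\Big[\prod_xe^{-\frac N4\sin^2(\varphi_x/2)}\prod_be^{By_b|m_b|}\Big].
$$
Next use
$$
e^{By_b|m_b|}\le C(1+By_b)\int_0^{2\pi}e^{By_b\,\mathrm{Re}(e^{i\alpha_b}m_b)}\,\frac{\mathrm d\alpha_b}{2\pi}.
$$
Let $R^\alpha$ be (2.1) with $\nu=0$ and with the phases $\alpha_b$ added inside the cosines. For fixed $\alpha$, the Feynman–Kac formula turns the expectation into
$$
\int\mathrm{Trace}\big(e^{i\sum\varphi_xq_x}e^{-BR^\alpha}\big)\prod_xe^{-\frac N4\sin^2(\varphi_x/2)}\frac{\mathrm d\varphi_x}{2\pi}\ \le\ \Big(\frac C{\sqrt N}\Big)^{|\Lambda|}\mathrm{Trace}\,e^{-BR^0}.
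$$
The inequality holds because, in the charge basis, $\alpha$ and $\varphi$ only multiply the nonnegative terms of the Dyson series by phases.

Now let $k$ be periodic, with $\mathbf y=y(\mathbf k)$, and let $E_0\le0$ be the ground state energy of $R^0$. Then
$$
\mathrm{Trace}\,e^{-BR^0}\le e^{-(B-1)E_0}\,\mathrm{Trace}\,e^{-R^0}\le e^{-BE_0+C(1+|\mathbf y|)|\Lambda|}.
$$
Cutting the boundary bonds shows that $-E_0/|\Lambda|\le G(\mathbf y)+C|\mathbf y|/L$. Each class contains $|\Lambda|/2$ bonds. For $L\ge B$ we conclude that
$$
\|\delta_{\mathbf k}\|\le z_N\exp\big(BF_\kappa(\mathbf y)+o(B)(1+|\mathbf y|)\big).
$$
Any bounded set of $\mathbf y$ corresponds to $O(B^{2d})$ values of $\mathbf k$. By (5.1), large $\mathbf y$ contribute negligibly. The lemma follows. $\square$

**Lemma 5.4 (Lower bound on the pressure).** *For either flux, fixed $y\ge0$ and $\mu=\nu U$ with $\nu$ fixed,*
$$
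\beta p\ge\ln z_N+dB\big(g(y,\nu)-\kappa y^2\big)-o(B).
$$

*Proof.* We use a trial state of Gutzwiller type [31]. Fix a cube $Q$ of even side, with $n$ sites and $n_1$ bonds. Fix a normalized, finitely supported function $\Psi$ on $\mathbb Z^Q$, viewed as a rotor state in the charge basis. Put $\chi:=\kappa\varepsilon y/2$.

Let $\varrho_1$ be the gauge invariant quasi-free density matrix of one species on $Q$ whose two-point function equals $1/2$ on sites, $\chi s_b$ on bonds and zero otherwise. Then $\varrho_1=2^{-n}(1+\chi Y+O(\chi^2))$, where $Y$ has zero diagonal in the occupation basis. Define
$$
\varrho_0:=\varrho_1^{\otimes N},\qquad\varrho:=\mathcal N^{-1}\Psi(q)\varrho_0\Psi(q)^*,\qquad\mathcal N:=\mathrm{Trace}\big(\varrho_0|\Psi(q)|^2\big).
$$

Under $\varrho_0$, the occupation vectors of the species are independent and have mean exactly $1/2$ at each site. Their common law tends to the uniform law on $\{0,1\}^Q$. Apply the local central limit theorem to $N-1$ of them. For finitely supported $f$ and an even operator $X$ of the remaining species, it gives
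$$
\mathrm{Trace}\big(\varrho_0Xf(q)\big)=\Big(\frac2{\pi N}\Big)^{n/2}\sum_{\sigma\in\{0,1\}^Q}(\varrho_1X)_{\sigma\sigma}\Big(\sum_{\mathbb Z^Q}f+o(1)\Big).\tag{5.6}
$$

With $X=1$, this gives $\mathcal N\sim(2/\pi N)^{n/2}$ and shows that the charges have limiting law $|\Psi|^2$.

With $X=a_x^*a_{x'}$, the diagonal entries in (5.6) are $O(\chi)$ and sum to $\chi s_b$. Take $f(q)=\overline{\Psi(q+\delta_x-\delta_{x'})}\Psi(q)$. Since $2N\varepsilon\chi=By$, we obtain
$$
\beta\,\mathrm{Trace}(\varrho H_Q)=B\,(\Psi,R_Q\Psi)+o(B).
$$

With $X=\ln(2^n\varrho_1)$, the diagonal entries are $O(\chi^2)$. Their sum is $n\ln2-S(\varrho_1)=4n_1\chi^2+O(\chi^4)$, where $S$ is the von Neumann entropy. The matrix $\varrho$ has the same spectrum as $\varrho':=\mathcal N^{-1}\varrho_0^{1/2}|\Psi(q)|^2\varrho_0^{1/2}$, and $\varrho'\le\varrho_0/\mathcal N$. The logarithm is operator monotone, and $4N\chi^2=\kappa By^2$. Hence
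$$
S(\varrho)\ge\ln\mathcal N-\mathrm{Trace}(\varrho'\ln\varrho_0)=n\ln z_N-n_1\kappa By^2-o(B).
$$

Tile $\mathbb Z^d$ with copies of this even state. Hopping between cubes has zero expectation, so
$$
\beta p\ge\ln z_N-\frac Bn\big((\Psi,R_Q\Psi)+n_1\kappa y^2\big)-o(B).
$$
Optimize over $\Psi$ and let $Q$ grow. $\square$

Lemma 5.4 gives the lower bound in Theorem 2.1. For the upper bound, the partition function equals $[1]$ for flux $\pi$ and $[\prod_bs_b^{k_b}]$ for zero flux. Both have the form $[\prod_xf_x(k^x)]$ with $|f_x|=1$. Apply (5.2), (5.3) and Lemma 5.3 with $S=[0,\infty)^{\mathcal J}$, and recall that $\max F_\kappa=P(\kappa)$. This proves Theorem 2.1.

### 5.3 Coexistence of phases: proof of Theorem 3.1

Put $c_1:=\kappa_cy_-^2$ and fix a small $\eta<\min\{c_1,1/4\}$. We prove the theorem with $C\eta$ in place of $\eta$, which suffices. Call a vector $\mathbf k$, or a site $x$ with $k^x=\mathbf k$,

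- *insulating* if $k_j\le\eta^2B$ for all $j$;
- *metallic* if $k_j\ge c_1B$ for all $j$;
- *bad* otherwise.

Neighboring sites share a bond. An insulating site is therefore never adjacent to a metallic one.

For $\kappa$ near $\kappa_c$, bad vectors have $y(\mathbf k)$ in the closed set
$$
S:=\big\{\mathbf y:\ \max_jy_j^2\ge\eta^2/(3\kappa_c),\ \ \min_jy_j^2\le3y_-^2/4\big\}.
$$
By Lemma 6.1 and (5.1), $\max_SF_{\kappa_c}=-2a$ for some $a>0$. Choose $\zeta\in(0,\eta)$ so small that, for $|\kappa-\kappa_c|\le\zeta$, the above inclusion holds, $\max_SF_\kappa\le-3a/2$ and $P(\kappa)\le\min\{a/8,\eta\}$.

From now on $|\kappa-\kappa_c|\le\zeta$, the number $\varepsilon_0$ is small, and $L$ is large. By (5.3), (5.4) and Lemma 5.3, every $f$ with $|f|\le(1+|\mathbf k|)^2$ satisfies
$$
\|f\|\le e^{aB/4}\|1\|,\qquad\|f\,1_{\rm bad}\|\le e^{-aB}\|1\|.\tag{5.7}
$$

**Lemma 5.5 (Peierls estimate with signed weights).** *Let $|f|,|f'|\le1+|\mathbf k|$. Assume that one of them is supported on bad vectors, or that one is supported on insulating and the other on metallic vectors. Then, for all sites $x,x'$,*
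$$
|\langle f(k^x)f'(k^{x'})\rangle|\le Ce^{-aB/2}.
$$

*Proof.* The first case follows from (5.2) and (5.7). In the second case we may assume $x\ne x'$.

A *cluster* is a maximal $*$-connected set of bad sites. Call a $*$-connected set $\Gamma$ *relevant* if $|\Gamma|\ge L/4$, or if it lies within $\ell^\infty$-distance $|\Gamma|$ of $x$ or $x'$.

Suppose that no cluster is relevant. Then each cluster lies in a cube of side less than $L/4$ which contains neither $x$ nor $x'$. By (A4), a path from $x$ to $x'$ can be rerouted around the clusters it meets. We get a nearest neighbor path without bad sites, so $x$ and $x'$ have the same type and $f(k^x)f'(k^{x'})=0$.

We may therefore multiply $f(k^x)f'(k^{x'})$ by
$$
1-\prod_{\Gamma\text{ relevant}}\big(1-1\{\Gamma\text{ is a cluster}\}\big)
$$
without changing it. Expand the product. Each nonzero term is indexed by a nonempty family of disjoint relevant sets, and is a product of one-site functions. These are $f$ at $x$, $f'$ at $x'$, $1_{\rm bad}$ on the sets $\Gamma$, and $1-1_{\rm bad}$ on at most $3^d\sum|\Gamma|$ other sites.

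Since $\|1-1_{\rm bad}\|\le2\|1\|$, the estimates (5.2) and (5.7) give
$$
|\langle f(k^x)f'(k^{x'})\rangle|\le e^{aB/2}\Big(\exp\sum_{\Gamma\text{ relevant}}\big(2^{3^d}e^{-aB}\big)^{|\Gamma|}-1\Big).
$$
At most $C^n$ $*$-connected sets of size $n$ contain a given site. So there are at most $Cn^dC^n$ relevant sets of size $n$, and the sum is at most $Ce^{-aB}$. $\square$

*Step 1: choice of $U_c$.* At fixed $\beta$ and $U$, the pressure is an even convex function of $t$. Put
$$
v_\pm:=\frac{\beta t}d\,\partial_t^\pm p\ \ge0 .
$$
The number $\langle k_b\rangle$ does not depend on $b$ and is the finite volume analogue of $v_\pm$. By convexity, its limit points as $L\to\infty$ lie in $[v_-,v_+]$.

Theorem 2.1 and convexity place $v_\pm/B$, up to $o(1)$, between the smallest and the largest value of $2\kappa y^2$ over the maximizers $y$ in (2.2). Thus $\langle k_b\rangle<\eta B$ at $\kappa=\kappa_c+\zeta$, and $\langle k_b\rangle>\eta B$ at $\kappa=\kappa_c-\zeta$.

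Now fix $N$, $\beta$, $t$ and vary $U$. By continuity there is $U_L$, with $|\kappa-\kappa_c|\le\zeta$, at which
$$
\langle k_b\rangle=\eta B.\tag{5.8}
$$
Pass to a subsequence along which $U_L$ converges, and call the limit $U_c$. Below, finite volume quantities are taken at $U_L$, and $v_\pm$ at $U_c$.

*Step 2: macroscopic fluctuations.* Fix a bond $b\ni x$ and set $\sigma:=1\{k_b\ge c_1B\}$. The law of $k_b$ is a probability measure, so Markov's inequality gives $\langle\sigma\rangle\le\eta/c_1$.

Let $b'\ni x'$ be any bond. Up to errors $O(e^{-aB/2})$, Lemma 5.5 gives successively
$$
\langle k_{b'}\sigma\rangle\approx\langle k_{b'}1_{\rm met}(k^{x'})1_{\rm met}(k^x)\rangle\approx\langle k_{b'}1_{\rm met}(k^{x'})\rangle\approx\langle k_{b'}1\{k_{b'}>\eta^2B\}\rangle .
$$
By (5.8), the last expression is at least $(\eta-\eta^2)B$. Hence $\langle k_{b'}\sigma\rangle\ge\eta B/2$ for every $b'$.

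Take the reflection for which $b$ is crossing. Let $k_-$ be the sum of $k$ over left bonds plus half its sum over crossing bonds, and let $k_+:=\vartheta k_-$. Since $\vartheta\sigma=\sigma=\sigma^2$, Lemma 5.1 gives
$$
\big(\eta B|\mathcal E|/4\big)^2\le\langle k_-\sigma\rangle^2\le\langle k_-k_+\rangle\,\langle\sigma\rangle .
$$
For real numbers $u_b$, differentiate $Z((e^{\lambda u_b})_b)$ twice at $\lambda=0$. This yields
$$
\Big\langle\Big(\sum u_bk_b\Big)^2\Big\rangle=\beta^2\Big(\sum u_bK_b,\sum u_bK_b\Big)_{\rm Duhamel}+\sum u_b^2\langle k_b\rangle\ \ge0 .
$$
In particular $\langle(k_--k_+)^2\rangle\ge0$. The total number of hops $k_{\rm tot}=k_-+k_+$ therefore obeys
$$
\langle k_{\rm tot}^2\rangle\ge4\langle k_-k_+\rangle\ge\tfrac14c_1\eta B^2|\mathcal E|^2 .\tag{5.9}
$$

*Step 3: the pressure has a kink.* By (A3), there is a random variable $X_L$, with $|X_L|\le N\varepsilon$, such that
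$$
\langle(1+\lambda)^{k_{\rm tot}}\rangle=\mathbb E\,e^{\lambda|\mathcal E|X_L},\qquad\lambda\in\mathbb R .
$$
The logarithm of this quantity, divided by $|\mathcal E|$, converges to $\frac\beta d\big(p((1+\lambda)t)-p(t)\big)$ at $U_c$. By the exponential Chebyshev inequality, every limit law of $X_L$ is supported in $[v_-,v_+]\subset[0,\infty)$.

By (5.8) and (5.9), such a law has mean $\eta B$ and second moment at least $c_1\eta B^2/4$. Its second moment is at most $v_+$ times its mean. Consequently
$$
v_-\le\eta B,\qquad v_+\ge c_1B/4 .\tag{5.10}
$$

*Step 4: the two states.* Choose equilibrium states at $U_c$ with $\beta\mathrm K(\omega^{\mathrm I})=dv_-$ and $\beta\mathrm K(\omega^{\mathrm M})=dv_+$. The symmetries in (ii) form a compact group modulo the translations by $(2\mathbb Z)^d$. Averaging over this group preserves equilibrium and the value of $\mathrm K$. This gives (ii).

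The change $(t,U)\to(\lambda t,\lambda^2U)$ leaves $\kappa$ unchanged. By (1.2) and Theorem 2.1, every equilibrium state satisfies
$$
(\lambda-1)\,\mathrm K/U-\tfrac12(\lambda^2-1)\,\mathrm D\le(\lambda^2-1)P(\kappa)+o(1).
$$
Letting $\lambda\to1$ slowly from both sides gives
$$
\mathrm K/U=(1+o(1))\,\mathrm D+2P(\kappa)+o(1).\tag{5.11}
$$
Since $0\le P(\kappa)\le\eta$, the bounds on $\mathrm K$ and $\mathrm D$ in (i) follow from (5.10) and (5.11).

The entropy density is $\mathrm s=\beta p+B(\mathrm D/2-\mathrm K/U)$. By (5.11), the bracket is at most $-\mathrm K/(3U)$ for $\omega^{\mathrm M}$. It is at least $-d\eta$ for $\omega^{\mathrm I}$. This completes (i). Finally, (1.2) shows that $\mathrm D$ is nonincreasing in $U$, whichever equilibrium states are chosen. This gives (iii). $\square$

### 5.4 Doping: proof of Theorem 3.3

(i) Choose $\lambda<1$ with $(\lambda-2|\nu|)\kappa_0>\kappa_c$. The charges are integers, so $|q_x|\le q_x^2$. Together with Theorem 2.1, this gives
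$$
\beta p(\beta,t,\lambda U,\mu)\le\beta p\big(\beta,t,(\lambda-2|\nu|)U,0\big)=\ln z_N+o(B).
$$
On the other hand, $\beta p(\beta,t,U,\mu)\ge\ln(z_N/2)$, as in (5.4). Now (1.2) gives $(1-\lambda)B\,\mathrm D(\omega)/2\le o(B)$.

(ii) Let $y\ge y_-$ be a maximizer in (2.2) at $\kappa_0$. By (1.2), Theorem 2.1 and Lemma 5.4,
$$
\nu\rho(\omega)\ge\frac{p(\beta,t,U,\mu)-p(\beta,t,U,0)}U\ge d\big(g(y,\nu)-g(y)\big)-o(1).
$$
By Lemma 6.2 below, the right side is at least $c'\nu^2-o(1)$. $\square$

### 5.5 High temperatures: proof of Theorem 3.4

Write $t=rt_0$ with $\beta t_0=\varepsilon_1/\sqrt N$, and define $Z$ with $t_0$ and the signs under consideration.

For $|\varphi|\le\pi$ one has $e^{-\sin^2(\varphi/2)/4}\le\cos(\varphi/8)$. The density of $\varphi_x$ modulo $2\pi$ decreases in $|\varphi|\in[0,\pi]$. Rescaling $\varphi$ by a factor $4$ therefore gives
$$
\mathbb E\,e^{-\frac N4\sin^2(\varphi_x/2)}\le4\,\mathbb E\cos^N(\varphi_x/2).
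$$
This also holds, trivially, for $U=0$. The one-site partition function is $2^N\mathbb E\cos^N(\varphi_x/2)$. So, on a connected set $X$ of bonds, Lemma 5.2 gives $|Z_X|\le C^{|X|}Z_X(0)$ whenever all $|r_b|\le1$.

Group the terms of $Z/Z(0)$ according to the connected components of $\{b:k_b\ge1\}$. The weights factorize over components, so this is a polymer partition function. By Cauchy's estimate, the activity of $X$ is at most $(C|r|)^{|X|}$ for $|r|\le1/2$. The theorem follows from (A5) and Vitali's theorem. $\square$

## 6. Analysis of the variational problem

On a finite torus and for $\nu=0$, the Hamiltonian (2.1) has a unique ground state $\Psi>0$. It is invariant under the symmetries of $R_\Lambda$. Its Fourier coefficients are nonnegative, because it is the normalized limit of $e^{-sR_\Lambda}1$ as $s\to\infty$.

In this section, $\langle\cdot\rangle$ denotes the expectation in $\Psi$. We write $u_x:=e^{i\theta_x}$, $X_\xi:=|\Lambda|^{-1/2}\sum_xe^{-i\xi\cdot x}X_x$ and $\gamma_\xi:=d^{-1}\sum_i\cos\xi_i$. The symbol $\int$ without a measure is the normalized integral over $\xi\in[-\pi,\pi]^d$.

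**1.** *Lower bound on $\kappa_c$.* Take the product state whose one-site Fourier coefficients at $q=-2,\dots,2$ are $(1,4,7,4,1)/\sqrt{83}$. In this state $\cos\theta$ has mean $m=64/83$ and $q^2$ has mean $\ell=40/83$. Thus $g(y)\ge ym^2-\ell/(2d)$. At $y=\ell/(dm^2)$ this gives
$$
\kappa_c\ge\frac{dm^4}{2\ell}>0.366\,d.\tag{6.1}
$$

**2.** *Small couplings.* Let $0\le y\le1/(4d)$. Split $u_x=A_x+A'_x$, where $A_x:=u_x1\{q_x<0\}$, and put $v_x:=A'_x-A_x$.

One has $[A_x'^*,A'_x]=1\{q_x=0\}$, and the symmetry $\theta\to-\theta$ maps $A_x$ to $A_x'^*$. Set $n_\xi:=\|A_\xi\Psi\|^2$ and $w_0:=\langle1\{q_0=0\}\rangle$. Using also the symmetry $x\to-x$, we get $\|A'_\xi\Psi\|^2=n_\xi+w_0$. Hence
$$
\|u_\xi\Psi\|^2+\|v_\xi\Psi\|^2=4n_\xi+2w_0,\qquad\mathrm{Re}\,(u_\xi\Psi,v_\xi\Psi)=w_0 .
$$
For $\lambda\le1$ it follows that
$$
4n_\xi+2w_0-\lambda\|u_\xi\Psi\|^2=(1-\lambda)\|u_\xi\Psi\|^2+\|v_\xi\Psi\|^2\ge2w_0\sqrt{1-\lambda}.
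$$
Since $\frac12\sum_x\langle q_x^2\rangle\ge\sum_\xi n_\xi$, the ground state energy is at least $\sum_\xi(n_\xi-dy\gamma_\xi\|u_\xi\Psi\|^2)$. Take $\lambda=4dy\gamma_\xi$, and use $w_0\le1$ and the symmetry $\gamma\to-\gamma$. We obtain
$$
d\,g(y)\le\frac14\int\phi(4dy\gamma_\xi),\qquad\phi(s):=2-\sqrt{1-s}-\sqrt{1+s}.
$$
The Taylor series of $\phi$ is even with positive coefficients, so $\phi(s)\le s^2/4+0.336\,s^4$ on $[-1,1]$. Moreover, $\int\gamma^2=1/(2d)$ and $\int\gamma^4=3(2d-1)/(8d^3)$. Therefore
$$
g(y)\le\tfrac12y^2+O(y^4)\quad(d\ge2),\qquad g(y)\le0.26\,d\,y^2\quad\Big(d\ge3,\ y\le\frac1{4d}\Big).\tag{6.2}
$$
By (6.1), $\kappa_c>1/2$. Together with $g(y)\le y$, this shows that $g(y)/y^2$ attains its supremum on a compact set $\mathcal Y\subset(0,\infty)$.

**3.** *Chains.* Let $g_1$ be the function $g$ in dimension one. On a ring, put
$$
S_x:=\sin(\theta_x-\theta_{x+1}),\qquad c_0:=\langle\cos(\theta_0-\theta_1)\rangle,\qquad\ell:=\langle q_0^2\rangle .
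$$
The operators $q_\xi$ and $S_\xi$ are normal, so
$$
c_0\,|1-e^{i\xi}|=|\langle[q_\xi^*,S_\xi]\rangle|\le2\,\|q_\xi\Psi\|\,\|S_\xi\Psi\|.
$$
Also $\langle S_0^2\rangle\le1/2$, because $\langle\cos2(\theta_0-\theta_1)\rangle\ge0$. Average over $\xi$, apply the Cauchy–Schwarz inequality, and let the ring grow. This gives $4c_0/\pi\le\sqrt{2\ell}$. Since $g_1=yc_0-\ell/2$ in this limit,
$$
g_1(y)\le\frac{\pi^2}{16}\,y^2,\qquad\text{and}\qquad\frac{\pi^2}{16}<0.62<\kappa_c\quad\text{for }d\ge2.\tag{6.3}
$$

**4.** *Inhomogeneous couplings.* The next lemma provides the cost of an interface.

**Lemma 6.1 (Maximizers of $F_\kappa$).** *One has $\max F_\kappa=P(\kappa)$. If $F_{\kappa_c}(\mathbf y)=0$, then either $\mathbf y=0$, or $y_j\in\mathcal Y$ for all $j$.*

*Proof.* By (A1), the mixed derivatives of $\ln\mathrm{Trace}\,e^{-BR_\Lambda}$ in the couplings are nonnegative. The term $\sum y_j^2$ is a sum of functions of one variable. Letting $B$ and $\Lambda$ grow, we find
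$$
F_\kappa(\mathbf y)+F_\kappa(\mathbf y')\le F_\kappa(\mathbf y\vee\mathbf y')+F_\kappa(\mathbf y\wedge\mathbf y'),\tag{6.4}
$$
where $\vee$ and $\wedge$ are the componentwise maximum and minimum.

The function $F_\kappa$ is invariant under permutations of the directions, and under the exchange of $(i,0)$ and $(i,1)$ for any single $i$. These maps generate a group $\mathfrak G$ acting transitively on $\mathcal J$.

List the images of $\mathbf y$ under all elements of $\mathfrak G$. Sort this list componentwise, by repeatedly replacing two vectors with their minimum and maximum. By (6.4), the sum of the values of $F_\kappa$ does not decrease. By transitivity, each coordinate carries the same list of numbers, so the sorted vectors are constant. Therefore
$$
F_\kappa(\mathbf y)\le\frac1{2d}\sum_jF_\kappa(y_j,\dots,y_j)=\frac12\sum_j\big(g(y_j)-\kappa y_j^2\big).
$$
This proves the first claim. It also shows that each coordinate of a zero of $F_{\kappa_c}$ lies in $\{0\}\cup\mathcal Y$.

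It remains to exclude a zero $\mathbf y\ne0$ with a vanishing coordinate. Suppose there is one, and choose it with minimal support $I\subsetneq\mathcal J$. Since $F_{\kappa_c}\le0$, inequality (6.4) shows that the set of zeros is closed under $\wedge$ and $\vee$. By minimality, each $\pi\in\mathfrak G$ satisfies $\pi I=I$ or $\pi I\cap I=\emptyset$.

Assume that $I$ contains classes in two directions $i\ne i'$. The elements of $\mathfrak G$ that fix both classes of direction $i$ must preserve $I$. So $I$ contains all classes outside direction $i$. The same argument for $i'$ gives $I=\mathcal J$, which is excluded.

Thus $I$ lies in a single direction. Take the maximum of $\mathbf y$ and its image under the exchange of the two classes of that direction. This zero of $F_{\kappa_c}$ describes decoupled chains with a uniform coupling $y>0$. Hence $g_1(y)=\kappa_cy^2$, which contradicts (6.3). $\square$

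**5.** *Compressibility.*

**Lemma 6.2 (Response to the chemical potential).** *There is a numerical constant $c'>0$ such that $d\,(g(y,\nu)-g(y))\ge c'\nu^2$ for all $d\ge3$, $y\ge y_-$ and $\nu\in\mathbb R$.*

*Proof.* Put $Y:=dy_-$. By (6.1) and (6.2), $Y>1/4$. The convex function $g$ touches $\kappa_cy^2$ from below at $y_-$, so $g(y)\ge\kappa_c(2yy_--y_-^2)$ for all $y$. At $y=1/(4d)$, the bounds (6.1) and (6.2) give
$$
Y(1-2Y)\le\frac{0.0325}{0.366}<0.089 .
$$
The left side decreases for $Y>1/4$ and equals $0.0912$ at $Y=0.38$. Hence $4dy>1.52$ for all $y\ge y_-$.

We now prove long range order as in [26, 32]. Let $\mathfrak m_\xi$ be the spectral measure of $R_\Lambda-E_0$ in the vector $u_\xi\Psi$, where $E_0$ is the ground state energy. For smooth $f$, integration by parts gives
$$
\big(f\Psi,(R_\Lambda-E_0)f\Psi\big)=\tfrac12\langle|\nabla f|^2\rangle.\tag{6.5}
$$
In particular, the first moment of $\mathfrak m_\xi$ is $1/2$. Together with (A2) and the Cauchy–Schwarz inequality, this gives
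$$
\|u_\xi\Psi\|^2\le\big(4dy(1-\gamma_\xi)\big)^{-1/2},\qquad\xi\ne0 .
$$
The integral $\int(1-\gamma)^{-1}$ is nonincreasing in $d$, by Jensen's inequality. For $d=3$ it is less than $1.517$ [30]. Since $\sum_\xi\|u_\xi\Psi\|^2=|\Lambda|$, the average $\bar u:=|\Lambda|^{-1}\sum_xu_x$ satisfies
$$
\liminf_{L\to\infty}\langle|\bar u|^2\rangle\ge m_0:=1-\sqrt{1.517/1.52}>0 .
$$

Consider the trial vector
$$
e^{i\lambda\sum_x\sin\theta_x}\big(1+\tfrac12\mathrm{Re}\,\bar u\big)^{1/2}\Psi .
$$
By rotation invariance of $\Psi$, it is normalized and its charge per site is $\lambda\langle|\bar u|^2\rangle/4$. By (6.5), its energy per site at $\nu=0$ exceeds that of $\Psi$ by at most $\lambda^2/2+O(|\Lambda|^{-2})$. The choice $\lambda=\nu m_0/4$ proves the lemma with $c'=m_0^2/32$. $\square$

## 7. Appendix: quoted results

**(A1) Ginibre's inequality** ([23]; see [24] for quantum rotors). For (2.1) on a finite graph, with $\nu=0$ and all $y_b\ge0$, one has $\partial_{y_b}\partial_{y_{b'}}\ln\mathrm{Trace}\,e^{-BR_\Lambda}\ge0$.

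**(A2) Infrared bound** [25, 26]. Consider (2.1) on an even torus, with $\nu=0$ and $y_b\equiv y>0$. For $\xi\ne0$, the static susceptibility of each of $\cos\theta$ and $\sin\theta$ at momentum $\xi$ is at most $(2dy(1-\gamma_\xi))^{-1}$. In the ground state this reads
$$
\int E^{-1}\,\mathfrak m_\xi(\mathrm dE)\le\big(2dy(1-\gamma_\xi)\big)^{-1}.
$$

**(A3) Stahl's theorem** [27]. For Hermitian matrices $X$ and $Y$, the function $\lambda\mapsto\mathrm{Trace}\,e^{X+\lambda Y}$ equals $\int e^{\lambda s}\,\mathfrak m(\mathrm ds)$ for a positive measure $\mathfrak m$ supported in the convex hull of the spectrum of $Y$.

**(A4) Connectivity of boundaries** [28]. Two sites are $*$-adjacent if their $\ell^\infty$-distance is one. Let $\Gamma\subset\mathbb Z^d$, $d\ge2$, be finite and $*$-connected. The sites of the infinite component of $\mathbb Z^d\setminus\Gamma$ which are $*$-adjacent to $\Gamma$ form a set connected by nearest neighbor steps.

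**(A5) Polymer expansion** [29]. Let the polymers be the connected sets $X$ of bonds, two polymers being compatible if they share no site. There is $\delta>0$, depending only on $d$, with the following property. If the activities are bounded by $\delta^{|X|}$, the partition function does not vanish, and its logarithm is analytic in the activities and bounded by $C|\Lambda|$.
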